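# Shake-off in the electron-capture decay of $^{163}$Ho. The host, the ripples and the endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calorimetric measurements of the neutrino mass with $^{163}$Ho rely on the atomic spectrum being smooth near its endpoint, as predicted for an isolated atom. We derive the complete lowest-order amplitude for making two holes and a free electron, and obtain the resulting spectrum for an atom embedded in a solid. This spectrum is not smooth. Reflection of the electron by neighbouring atoms modulates every channel, including those that make up the Breit-Wigner tails. In gold we estimate ripples of about 1% per channel, with periods of 85 to 160 eV. We compute in closed form the bias they induce in $m_\nu^2$. In a representative 200-eV fit, a net ripple of $10^{-3}$ shifts $m_\nu^2$ by up to $0.6\ {\rm eV}^2$. With ideal resolution, a 20-eV window reduces this bias more than 250-fold, at a cost of 28% in mass sensitivity. Finally we prove, also for ideal resolution, that if nothing is known about the atomic spectrum except a minimal natural width, the best attainable error on $m_\nu^2$ from $N$ decays is of order $\ln N/\sqrt N$.

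## I. Introduction

In 1982 De Rújula and Lusignoli proposed to weigh the electron neutrino by enclosing $^{163}$Ho in a calorimeter [1]. The detector records the energy $E_c=Q-E_\nu$, whose spectrum ends at $Q-m_\nu$. The $Q$-value is now known to be $2863.2(6)$ eV [2]. HOLMES and ECHo have reached $m_\nu<27$ eV [3] and $m_\nu<15$ eV [4], and both aim below 1 eV.

The theory has developed in steps. Robertson [5] and Faessler and collaborators [6] added states with more than one hole to the original single-hole peaks. De Rújula and Lusignoli showed that the second electron is often shaken off into the continuum [7]. They estimated the resulting shape and singled out M1 capture with N1 shake-off as a possible threat to the endpoint analysis. Further shake-off calculations followed [8,9].

The most complete calculation is that of Braß, Haverkort and collaborators [10,11]. It includes multiplets, Auger continua and their interference. It finds that the spectrum near $Q$, once divided by phase space, is very accurately an exponential. The experiments likewise fit this region with exponentials, Breit-Wigner tails and smooth shake-off shapes [3,4,12].

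In all these works the ejected electron leaves an isolated atom. In the experiments it is born inside gold or silver, and part of its wave returns to the source. Such echoes produce the fine structure of X-ray absorption (EXAFS) [13]. Koonin predicted their analogue in $\beta$-decay [14], and it was observed with $^{187}$Re [15]. To our knowledge they have not been considered for the calorimetric spectrum of electron capture, where the host has been expected to broaden the lines [11].

We shall see that the echoes reach the endpoint, and that they can matter for a sub-eV measurement. We shall also see how to measure $m_\nu$ without having to compute them.

## II. Two-hole processes

We use atomic units in this section and write

$$
\frac{dR}{dE_c}=\kappa\,E_\nu\,p_\nu\,S(E_c),\qquad
S(E)=\sum_f|\langle f|\psi(0)|0\rangle|^2\,\delta(E-E_f).
\tag{1}
$$

Here $\kappa$ is a constant, $|0\rangle$ is the electronic ground state of the parent, and $|f\rangle$ is a state of the daughter with excitation energy $E_f$. The operator $\psi(0)=\sum_n\varphi_n(0)c_n$ removes an electron at the nucleus. Spin sums are implicit. As in [7], the treatment is non-relativistic, except that $p_{1/2}$ orbitals may be assigned a nonzero $\varphi_n(0)$.

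### A. The complete amplitude

Let $\varphi_n$ be the eigenfunctions of the parent's Hartree-Fock Hamiltonian $h$, with eigenvalues $-E_n$ relative to the Fermi level. For an occupied orbital, $E_n$ is thus the binding energy. The open $4f$ shell is spherically averaged. Up to constants,

$$
H_{\rm Ho}=-\sum_nE_n\,c_n^\dagger c_n+\frac14\sum \bar v_{12,34}:\!c_1^\dagger c_2^\dagger c_4c_3\!:\,,
\qquad H_{\rm Dy}=H_{\rm Ho}+D,
$$

where $\bar v$ is the antisymmetrized Coulomb matrix element. The one-body operator $D$, with elements $D_{12}=\langle\varphi_1|1/r|\varphi_2\rangle$, accounts for the missing proton.

Taking $H_{\rm Dy}c_n-c_nH_{\rm Ho}$ between $\langle f|$ and $|0\rangle$, with $E=E_f$, gives

$$
(E-E_n)\langle f|c_n|0\rangle=
\langle f|\,D\,c_n-\frac12\sum\bar v_{n2,34}:\!c_2^\dagger c_4c_3\!:|0\rangle .
\tag{2}
$$

The right-hand side is explicitly of first order in $D$ and $\bar v$, so at lowest order we may evaluate it with unperturbed states. Away from the single-hole peaks, it is nonzero only for states $|f\rangle=c_e^\dagger c_bc_a|0\rangle$, with two holes $a,b$ and an electron $e$. For these it equals

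$$
\delta_{na}D_{eb}-\delta_{nb}D_{ea}-\bar v_{ne,ab}.
$$

Multiply by $\varphi_n(0)/(E-E_n)$ and sum over $n$. The result is

$$
\langle f|\psi(0)|0\rangle=\langle\varphi_e|s_{ab}\rangle,\qquad
s_{ab}=V_a\,\varphi_b-V_b\,\varphi_a,
\tag{3}
$$

$$
V_a(\vec r)=\frac{\varphi_a(0)}{(E-E_a)\,r}-\int d^3r'\,\frac{g_E(\vec r\,')\,\varphi_a(\vec r\,')}{|\vec r-\vec r\,'|},
\qquad
g_E(\vec r)=\sum_n\frac{\varphi_n(0)\,\varphi_n^*(\vec r)}{E-E_n}.
\tag{4}
$$

The last sum runs over all orbitals, occupied or not. It need not be performed term by term, since $g_E$ is the decaying solution of $(h+E)g_E=\delta^3(\vec r)$. Propagators of this kind were used by Intemann for K-electron ejection in K capture, a problem in which correlations have long been known to matter [16].

### B. What earlier calculations retain

The terms in $g_E$ are of three kinds.

* **The term $n=a$.** Alone, it gives $V_a=\varphi_a(0)\,b(r)/(T+E_b)$. Here $T=E-E_a-E_b$ is the electron's energy and $b(r)$ is the potential of the missing proton and the missing electron. This is the shake-off amplitude of [7,8].
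* **The other occupied orbitals.** These describe capture from $n$ followed by an off-shell Auger or Coster-Kronig transition. The square of one such term, summed over final states, is $|\varphi_n(0)|^2\,\Gamma_n(E)/[2\pi(E-E_n)^2]$, with $\Gamma_n(E)$ the golden-rule width. This is the Breit-Wigner tail. Its indistinguishability from shake-off was stressed in [17], and the interference is included in [11].
* **The empty orbitals.** These describe correlations in the parent atom. Their continuum part is absent from the amplitudes of [7] and of [11], where the state left by the capture contains only bound electrons.

The last terms are not of higher order, as the limit $E\to\infty$ shows. Let $k\simeq\sqrt{2E}$ be the electron's momentum. Then $g_E\to e^{-kr}/(2\pi r)$, whose Coulomb potential is $(1-e^{-kr})/(Er)$, so that

$$
V_a\to\varphi_a(0)\,\frac{e^{-kr}}{E\,r}.
$$

With any finite set of orbitals, the integral in Eq. (4) is nonsingular and only $\varphi_a(0)/(Er)$ matters at large $k$. The Fourier transforms of $e^{-kr}/r$ and $1/r$ at momentum $k$ are $2\pi/k^2$ and $4\pi/k^2$. A finite truncation therefore overestimates the asymptotic rate by a factor of four. This limit is not reached at $E=Q$, and we do not claim that factor there.

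For our purposes the main lesson of Eq. (3) is another one. Apart from a small radiative branch, the whole lowest-order rate near $Q$ consists of electron waves emitted by the sources $s_{ab}$. These sources are confined to the decaying atom by the factors $\varphi_a$ and $\varphi_b$.

### C. The electron in the host

Summing over the electron's states, a given pair of holes contributes

$$
S_{ab}(E)=-\frac1\pi\,{\rm Im}\,\langle s_{ab}|(T+i0-h)^{-1}|s_{ab}\rangle .
\tag{5}
$$

We evaluate this with the multiple-scattering method of EXAFS theory [13]. We assume that the source lies within a sphere in which the potential is real and central. Outside the sphere the host may be ordered or disordered, and may be absorptive.

Let $L=(l,m)$, and let $u_l$ be the regular radial solution inside the sphere, normalized in energy. It joins onto $C(\cos\delta_l\,j_l-\sin\delta_l\,y_l)$, with $C=\sqrt{2k/\pi}$. Define $M_L=\langle u_lY_L|s_{ab}\rangle$. For an isolated atom $S_{ab}=M^\dagger M$, and the source emits the wave $\sum_Lc^0_L\,h_l^{(1)}Y_L$, with $c^0=-i\pi C\,e^{i\delta}M$.

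The host turns an outgoing wave with coefficients $c$ into a returning wave $\sum_L(\rho c)_L\,j_lY_L$. This defines its reflection matrix $\rho$. The central atom turns $j_l$ into

$$
j_l+t_lh_l^{(1)}=e^{i\delta_l}u_l/C,\qquad t_l=ie^{i\delta_l}\sin\delta_l .
$$

The total outgoing wave thus obeys $c=c^0+t\rho c$. The extra wave inside the sphere is $\sum_Lu_lY_L\,(e^{i\delta}\rho c)_L/C$. Its overlap with the source is $-i\pi M^\dagger XM$, where

$$
X=e^{i\delta}\rho\,(1-t\rho)^{-1}e^{i\delta}.
$$

Hence $S_{ab}=M^\dagger M+{\rm Re}\,M^\dagger XM$.

Now sum over spins and over the magnetic quantum numbers of the holes. The matrix $\sum M_LM_{L'}^*$ is rotationally invariant, so it is diagonal and independent of $m$. Let a "channel" $c$ be a pair of subshells together with a partial wave $l$, and let $S_c$ be its isolated-atom spectrum. We obtain

$$
S(E)=\sum_cS_c(E)\,[1+\chi_c(E)],\qquad
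\chi_c=\frac{1}{2l+1}\,{\rm Re}\sum_mX_{lm,lm}.
\tag{6}
$$

Equations (3)–(6) replace the shake-off formula of [7], which is recovered by keeping one term of $g_E$ and setting $\rho=0$. They hold to all orders in the scattering by the host. The factors $\chi_c$ do not depend on the atomic matrix elements, which are the hardest part of the theory to compute.

## III. A first estimate of the ripples

Consider a single reflection by an atom at $\vec R$, with $kR\gg1$. The outgoing wave reaches it with amplitude $(-i)^{l+1}Y_L(\hat R)\,e^{ikR}/(kR)$. If $f$ is the backscattering amplitude, the wave that returns is this factor times $f\,e^{ikR}e^{-ik\hat R\cdot\vec r}/R$. Expanding the plane wave in partial waves,

$$
\rho_{L'L}=4\pi(-i)^{l+l'+1}\,Y^*_{L'}(\hat R)\,Y_L(\hat R)\,\frac{f\,e^{2ikR}}{kR^2}.
$$

For $\mathcal N$ neighbours at distance $R$, Eq. (6) then takes the familiar EXAFS form

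$$
\chi_c=(-1)^l\,\epsilon_c\,\sin(2kR+2\delta_l+\arg f),\qquad
\epsilon_c=\frac{\mathcal N\,|f|}{kR^2}\;e^{-2\sigma^2k^2}\,e^{-R/\lambda}\,e^{-\Gamma\tau/2}.
\tag{7}
$$

Here $\tau=d(2kR)/dT$ is the round-trip time, so that the period in $E_c$ is about $2\pi/\tau$. We have included the three standard damping factors. The first is the average over a Gaussian spread $\sigma$ of $R$. The second accounts for the inelastic mean free path $\lambda$. The third results from folding, as in [7], with a Breit-Wigner whose width $\Gamma$ is the sum of those of the two holes.

For a substitutional site in gold, $\mathcal N=12$ and $R=2.88$ Å. We adopt the round values $|f|=0.5$ Å, $\lambda=10$ Å and $\sigma^2=0.002$ Å$^2$, the last corresponding to zero-point motion. With approximate hole energies and widths, four representative channels give, at $E_c=Q$:

| Holes | $T$ (eV) | $\Gamma$ (eV) | $k$ (Å$^{-1}$) | $\tau$ (eV$^{-1}$) | Period (eV) | $\epsilon_c$ |
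|---|---|---|---|---|---|---|
| M1 N1 | 410 | 20 | 10.4 | 0.073 | 86 | 1.6% |
| M1 O1 | 770 | 17 | 14.2 | 0.053 | 118 | 1.1% |
| M3 N4/5 | 1030 | 12 | 16.4 | 0.046 | 137 | 0.8% |
| M5 N4/5 | 1420 | 6 | 19.3 | 0.039 | 160 | 0.6% |

The echo survives because it returns in about $3\times10^{-17}$ s, which is not long compared with the lifetime of the holes. There is no conflict with calorimetry. The detector still collects all of $E_c$, but the probability of a given $E_c$ depends on the atom's surroundings.

The observed ripple is $\chi=\sum_cw_c\chi_c$, with $w_c=S_c/\sum_{c'} S_{c'}$. We have not evaluated these weights. If the phases are unrelated, the typical net amplitude is $\epsilon=(\sum_c w_c^2\epsilon_c^2)^{1/2}$. This is about $10^{-2}$ if one channel dominates, and $10^{-3}$ if a hundred share the rate equally. Implantation damage would reduce it.

We shall use $\epsilon=10^{-3}$ and $\tau=0.05\ {\rm eV}^{-1}$ as a benchmark. This is an order-of-magnitude estimate. The formulae of the next section do not depend on it.

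## IV. Ripples versus fits

Let $x=Q_0-E_c$ be the distance below a nominal endpoint $Q_0$, let $q=Q-Q_0$, and write $m$ for $m_\nu$. We assume ideal energy resolution and a known flat background. The expected density of events is

$$
\frac{dN}{dx}=A\,[\,\Phi(x+q)\,F(x)+x_b^2\,],\qquad
\Phi(y)=y\sqrt{y^2-m^2}\;\theta(y-m).
\tag{8}
$$

Here $F$ is the atomic spectrum $S$, normalized to be of order one. The constant $A$ is proportional to the number of decays, and $x_b$ is the distance from the endpoint at which signal and background are equal.

### A. The fit in closed form

Suppose the analyst fits $m^2$, $q$ and a polynomial $F$ of degree $d-3$ in the window $0<x<W$. There are $d$ parameters in all. We linearize about $m^2=q=0$ and $F=1$. (A known smooth envelope can be divided out, and changes only the statistical weights.) The case $d=4$ is the linearized exponential fit of [4,11].

To first order $\Phi(x+q)=x^2+2qx-m^2/2$. The model is therefore a general polynomial of degree $d-1$, with constant term $-m^2/2$. Maximum likelihood reduces to least squares with weight $1/(x^2+x_b^2)$, and yields

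$$
\hat m^2=-2\int_0^WK(x)\left[\frac{dN}{A}-x_b^2\,dx\right],\qquad K=\frac{p(x)}{x^2+x_b^2}.
\tag{9}
$$

The polynomial $p$, of degree at most $d-1$, is uniquely fixed by

$$
\int_0^WK\,x^n\,dx=\delta_{n0},\qquad n<d .
\tag{10}
$$

The Poisson variance, and the bias when the true spectrum is $F=1+\chi$, are

$$
{\rm Var}\,\hat m^2=\frac4A\int_0^W K\,p\,dx=\frac{4\,p(0)}A,\qquad
\delta m^2=-2\int_0^WK\,x^2\chi\,dx .
\tag{11}
$$

To find $p$, let $P_n$ be the Legendre polynomial of argument $1-2x/W$, and define

$$
K_d=\frac1W\sum_{n<d}(2n+1)P_n .
$$

By orthogonality, $\int K_d\,G\,dx=G(0)$ for every polynomial $G$ of degree below $d$. Moreover $\int K_d^2\,dx=d^2/W$, $\int|K_d|\,dx\le d$ and $|K_d|\le d^2/W$.

For $G$ of degree below $d-2$, Eq. (10) gives $\int p\,G\,dx=\int K\,(x^2+x_b^2)\,G\,dx=x_b^2\,G(0)$. This fixes all but two Legendre coefficients:

$$
p=x_b^2K_{d-2}+\alpha P_{d-2}+\beta P_{d-1}.
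\tag{12}
$$

The two remaining conditions combine into $\int p\,dx/(x-ix_b)=\int K\,(x+ix_b)\,dx=ix_b$. With $I_n=\int_0^WP_n\,dx/(x-ix_b)$, this reads

$$
\alpha I_{d-2}+\beta I_{d-1}=ix_b-\frac{x_b^2}{W}\sum_{n<d-2}(2n+1)I_n .
\tag{13}
$$

Its real and imaginary parts determine $\alpha$ and $\beta$. The integrals are elementary. With $z=1-2ix_b/W$,

$$
I_0=\ln(1+iW/x_b),\qquad I_1=zI_0-2,\qquad (n+1)I_{n+1}=(2n+1)zI_n-nI_{n-1}.
$$

### B. Wide and narrow windows

Let $\chi=\epsilon\cos(\tau x+\phi)$ and $\vartheta=\tau W/2$. From Eq. (12),

$$
x^2K=\alpha P_{d-2}+\beta P_{d-1}+x_b^2\,(K_{d-2}-K).
$$

Since $\int_0^WP_ne^{i\tau x}dx=We^{i\vartheta}(-i)^nj_n(\vartheta)$, the first two terms contribute in quadrature. For a certain phase $\phi_0$,

$$
\delta m^2=2\epsilon W\sqrt{\alpha^2j_{d-2}^2(\vartheta)+\beta^2j_{d-1}^2(\vartheta)}\;\cos(\phi-\phi_0)+\mathcal R .
\tag{14}
$$

The Cauchy-Schwarz inequality gives $(\int|K|\,dx)^2\le\pi p(0)/(2x_b)$, so the remainder obeys

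$$
|\mathcal R|\le2\epsilon\,x_b^2\left[d-2+\sqrt{\pi p(0)/(2x_b)}\right].
$$

The bias does not average away in a wide window, because the factor $W$ in Eq. (14) compensates the decrease of the Bessel functions.

For a narrow window there is a more useful result, valid for any smooth $\chi$. There is a point $\xi$ in $[0,W]$ such that

$$
\delta m^2=-\frac{2\mu_d}{(d-1)!}\,(x\chi)^{(d-1)}\Big|_{x=\xi},\qquad \mu_d=\int_0^WK\,x^d\,dx .
\tag{15}
$$

To prove it, note that by Eq. (10) the function $xK$ is orthogonal to all polynomials of degree at most $d-2$. It must therefore change sign at least $d-1$ times in $(0,W)$. Thus $p$ is proportional to $\Pi(x)=\prod_{i=1}^{d-1}(x-x_i)$, with all $x_i$ inside the window.

Interpolate $x\chi$ at the $x_i$ by a polynomial of degree $d-2$. The interpolant does not contribute to Eq. (11). The interpolation error is $\Pi(x)/(d-1)!$ times a value of $(x\chi)^{(d-1)}$ in the window. Since $xK\Pi$ has a fixed sign and integral $\mu_d$, the mean-value theorem gives Eq. (15).

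For $d=4$, evaluate $\int p\,P_2\,dx$ once with Eq. (12) and once with Eq. (10). This gives $\alpha W/5=6\mu_4/W^2+x_b^2$. A single ripple therefore obeys

$$
|\delta m^2|\le\frac{W^2}{18}\left|\frac{\alpha W}{5}-x_b^2\right|\,\epsilon\,\tau^2\,(3+\tau W).
\tag{16}
$$

The bounds for several ripples, such as those from more distant neighbours, add.

As an example take $d=4$, $x_b=2$ eV and $\tau=0.05\ {\rm eV}^{-1}$. The statistical reach in $m$ scales as $p(0)^{1/4}$. Equations (13), (14) and (16) give:

| $W$ (eV) | $\alpha/x_b$ | $\beta/x_b$ | $p(0)/x_b$ | Relative reach in $m$ | Largest bias (eV$^2$) |
|---|---|---|---|---|---|
| 200 | $-2.200$ | 3.237 | 1.077 | 1 | $(640\pm27)\,\epsilon$ |
| 20 | $-0.738$ | 3.232 | 2.893 | 1.28 | $\le2.2\,\epsilon$ |
| 10 | 0.037 | 3.694 | 4.530 | 1.43 | $\le0.19\,\epsilon$ |

The first window is about the one used for the exponential fit in [4] and for the polynomial fits in [8]. For $\epsilon=10^{-3}$ it can fake or hide a mass of 0.8 eV, depending on the phase.

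This is immaterial for the present limits. The bias equals the statistical error at $A\simeq20\ {\rm eV}^{-3}$. The M1 tail gives $A\sim10^{-12}\ {\rm eV}^{-3}$ per decay, so this happens at some $10^{13}$ decays. By then the ripples would also be visible in the residuals. The analyst may then model them or narrow the window. At $W=20$ eV the benchmark bias is only about $0.002\ {\rm eV}^2$.

### C. Doing without a theory

Robertson's concern was more general: unknown structure near $Q$ might prevent a sensitive measurement altogether [5]. We now determine how much complete ignorance of that structure costs.

Every term in the spectrum of [7] is a non-negative distribution folded with a Breit-Wigner. So is every term of Eq. (6), once the hole widths are included. We assume only that all these half-widths are at least $\gamma>0$. In units with $\gamma=1$, this means

$$
F=\mathcal L*F_0,\qquad \mathcal L(x)=\frac1{\pi(1+x^2)},\qquad F_0\ge0,\qquad \tfrac12\le F(0)\le2 .
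\tag{17}
$$

The distribution $F_0$ may contain any number of peaks, thresholds and ripples, even at $Q$ itself.

Let the data be a Poisson sample of Eq. (8) in a fixed bounded interval containing $[0,1]$, with $x_b>0$ fixed. Let $m^2$ and $|q|$ be unknown but at most $A^{-2/5}$, a range asymptotically much wider than the errors in question. Call $\mathcal E$ the smallest worst-case root-mean-square error on $m^2$ that any estimator can achieve. Then there are positive constants $C_1$ and $C_2$ such that, for large $A$,

$$
C_1\,\frac{\ln A}{\sqrt A}\;\le\;\mathcal E\;\le\;C_2\,\frac{\ln A}{\sqrt A}.
\tag{18}
$$

The proof adapts standard methods for estimating analytic functions, namely polynomial kernels and a two-point comparison [18]. Below, $C$ denotes constants independent of $A$.

**The error of linearization.** Define

$$
r(x)=\Phi(x+q)-(x^2+2qx-m^2/2)\,\theta(x).
$$

The function $\Phi(y)-(y^2-m^2/2)\theta(y)$ is $m^2$ times a bounded function of $y/m$ that falls as $(m/y)^2$. The rest of $r$ is bounded by $q^2$, plus $m^2/2$ on an interval of length $|q|$. Hence, on the data interval,

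$$
\int|r|\,dx\le C(m^3+q^2+|q|m^2),\qquad \int r^2dx\le C(m^5+q^4+|q|m^4).
\tag{19}
$$

**The upper bound.** Leibniz's rule applied to $1/[(x+i)(x-i)]$ gives $|\mathcal L^{(n)}|\le(n+1)!\,\mathcal L$. Since $F_0\ge0$,

$$
|F^{(n)}|\le(n+1)!\,F .
\tag{20}
$$

In particular $F\le2e^2$ on $[0,1]$. On that interval the function $G=(x^2+2qx-m^2/2)F$ therefore satisfies $|G^{(d)}|/d!\le Cd$. Interpolation at the Chebyshev nodes approximates it within $Cd\,4^{-d}$ by a polynomial of degree $d-1$.

Let $Y$ be the statistic of Eq. (9), with $W=1$ and with $K_d$ in place of $K$. We have $-2G(0)=m^2F(0)$. The properties of $K_d$ and Eq. (19) then give

$$
|\langle Y\rangle-m^2F(0)|\le Cd^2\,(4^{-d}+A^{-3/5}),\qquad {\rm Var}\,Y\le Cd^2/A .
$$

With $d=\lceil\ln A\rceil$, the statistic $Y$ estimates $m^2F(0)$ with error $O(\ln A/\sqrt A)$.

It remains to estimate $F(0)$. Count the events in $[0,\eta]$, subtract the background and divide by $A\eta^3/3$. The result has bias $O(\eta+|q|/\eta+m^2/\eta^2)$ and standard deviation $O(A^{-1/2}\eta^{-5/2})$. For $\eta=A^{-1/8}$ both are $O(A^{-1/8})$. Clip the result to $[1/2,2]$ and call it $\hat F$. Then

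$$
|Y/\hat F-m^2|\le2\,|Y-m^2F(0)|+2m^2\,|\hat F-F(0)| .
$$

The last term has root-mean-square size $O(A^{-21/40})$, which is negligible. This proves the upper bound.

**The lower bound.** We construct two spectra that the data cannot tell apart. The first has $m=q=0$ and $F=1$. For the second, set $d=(\ln A)/70$ and $m^2=x_b\,d/\sqrt A$, and consider the entire function

$$
\Delta(x)=-\frac{m^2}{2}\,e^{-d\,x^2}\left[\frac{\sin(d\sqrt x)}{d\sqrt x}\right]^2 .
$$

Choose $q=\Delta'(0)/2=m^2d^2/12$ and $F=1+\omega$, with

$$
\omega(x)=\frac{\Delta(x)-\Delta(0)-x\Delta'(0)}{x^2}.
$$

By construction, $x^2\omega+2qx-m^2/2=\Delta$.

We first check that this spectrum is admissible. In the strip $|{\rm Im}\,x|\le2$, the inequality $|\sin\zeta/\zeta|\le e^{|\zeta|}$ gives $|\Delta|\le m^2e^{7d}$. On the edges of the strip, therefore, $|\omega|\le Cm^2e^{7d}/|x|$. Shifting the contour to these edges and using Plancherel's theorem, the Fourier transform obeys

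$$
\int|\tilde\omega(t)|^2e^{4|t|}dt\le Cm^4e^{14d}.
$$

The Cauchy-Schwarz inequality then gives

$$
\int|\tilde\omega(t)|\,e^{|t|}dt\le Cm^2e^{7d}=O(A^{-2/5}\ln A).
$$

The transform of $\mathcal L$ is $e^{-|t|}$. Hence $\omega=\mathcal L*\omega_0$, where both $\omega_0$ and $\omega$ are uniformly $O(A^{-2/5}\ln A)$. For large $A$, Eq. (17) holds with $F_0=1+\omega_0$, and $m^2$ and $q$ lie in the allowed range.

The two event densities differ by $A$ times

$$
\Delta\,\theta(x)+(2qx-m^2/2)\,\omega\,\theta(x)+r\,(1+\omega).
$$

By Eq. (19) and the bound on $\omega$, the last two terms have squared integrals $o(1/A)$. For the first,

$$
\int_0^\infty\Delta^2dx\le\frac{m^4}4\int_0^\infty\min\left(1,\frac1{d^4x^2}\right)dx=\frac{x_b^2}{2A}.
$$

The Kullback-Leibler divergence between Poisson samples with densities $n_1$ and $n_0$ is at most $\int(n_1-n_0)^2dx/n_0$. Here $n_0\ge Ax_b^2$, so the divergence is at most $1/2+o(1)$. By Pinsker's inequality, the total-variation distance is also at most $1/2+o(1)$.

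For at least one of the two spectra, any estimator must therefore err by $m^2/2$ or more with probability at least $1/4-o(1)$. Since $m^2$ is proportional to $\ln A/\sqrt A$, this completes the proof of Eq. (18).

The upper bound used Eq. (17) only through the normalization of $F(0)$ and the derivative bound (20) on $[0,\gamma]$. It does not require Breit-Wigner shapes to be accurate far from their peaks.

## V. Conclusions and outlook

We have reached four conclusions:

* Shake-off and the Breit-Wigner tails are parts of a single amplitude, Eqs. (3) and (4). It also contains a continuum term absent from the calculations of [7,11].
* In a solid every channel is modulated according to Eq. (6). The smooth endpoint of the isolated atom is not the one a calorimeter measures.
* The resulting bias in $m_\nu^2$ is given by Eqs. (14) and (15). For ripples of the estimated size it is serious for a sub-eV measurement in a wide window, and small in a narrow one.
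* Given a minimal natural width and ideal resolution, unknown atomic or solid-state structure sets no floor on the sensitivity. It changes the reach in $m_\nu$ from $N^{-1/4}$ to $N^{-1/4}\sqrt{\ln N}$, and no analysis that assumes only this much can do better.

Two things are left undone. The net size of the ripples is only estimated: a prediction requires a numerical evaluation of Eq. (3) and knowledge of the site that Ho occupies. And Section IV assumes ideal resolution. The narrow-window figures must be recomputed for a real detector, whose resolution is now about 6 eV, and Eq. (18) is not claimed in that case.

The ripples can be sought well before they affect $m_\nu$. A modulation of amplitude $\epsilon$ and known shape is a $5\sigma$ effect in $50/\epsilon^2$ events, and Eq. (6) applies equally to the well-populated continuum between the N and M peaks. ECHo has data with both gold and silver hosts [4]. In the ratio of the two spectra the smooth atomic factor largely cancels, while the ripples, which depend on the host's backscattering amplitude, do not.
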